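\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\scA{\mathscr{A}}
\def\scE{\mathscr{E}}
\def\scH{\mathscr{H}}
\def\tH{\widetilde{\mathscr{H}}}
\def\proj{\mathrm{proj}}
\def\e{\mathrm{end}}
\def\sq{\mathsf{q}}
\def\one{\mathbf{1}}
\def\bv{\boldsymbol{v}}
\def\bn{\boldsymbol{n}}

\title{Intersection numbers and Hecke algebras for simplices of arbitrary cotype in buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
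Abramenko, Parkinson and Van Maldeghem computed the intersection numbers of generalised spheres for simplices of spherical cotype in a locally finite regular building, and identified them with structure constants of parabolic Hecke algebras. We remove both sphericity and local finiteness. We give a finite formula for the intersection numbers of arbitrary simplices in any regular building, which decides when these numbers are finite. We then enlarge the Hecke algebra by an idempotent for every standard subgroup, finite or not, and use it to construct Hecke operators and parabolic Hecke algebras for all cotypes. Our formula gives their structure constants. Applications include counting chains of simplices and a noncommutativity theorem. Finally we exhibit two balls whose intersection is counted by a polynomial with a negative coefficient. This shows that fibres of convolution morphisms need not be paved by affine spaces, even for the affine Grassmannian, and answers a question of de Cataldo, Haines and Li.
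\end{abstract}

\section*{Introduction}

Counting configurations in a \textit{building} is the geometric counterpart of multiplying in a Hecke algebra. Parkinson~\cite{Par06} established this principle for chambers without using a group action, and Abramenko, Parkinson and Van Maldeghem~\cite{APV17} extended it to simplices lying in finitely many chambers. That restriction leaves out some of the vertices of every irreducible building which is not of spherical, affine or compact hyperbolic type. In this paper we remove it.

Let $X$ be a regular building of type $(W,S)$, with Weyl distance $\delta$, and let $X_I$ denote its set of simplices of cotype $I\subseteq S$. The \textit{generalised spheres} centred at a simplex $A$ are the sets $F(A,J,u)=\{D\in X_J\mid \delta(A,D)=u\}$, and the \textit{intersection numbers} are
$$
c_{u,v}^w(I,J,K)=|F(A,J,u)\cap F(B,J,v)|,\qquad A\in X_I,\quad B\in X_K,\quad \delta(A,B)=w.
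$$
For $X$ locally finite and $I,J,K$ spherical, these numbers are expressed as sums over \textit{pointed pregalleries} in \cite[Theorem~3.7]{APV17}, and as structure constants in \cite[Theorem~4.9]{APV17}. Two difficulties arise for general cotypes. First, the formula involves a sum over $W_K/(W_K\cap vW_Jv^{-1})$. When this set is infinite, the formula gives no way of deciding whether the intersection is finite, or even empty. Second, the Hecke operators and the idempotents $\one_I$ are given by divergent sums, so the algebras in question are not defined.

Our main results are the following. In (1)--(3) the cotypes are arbitrary and $X$ need not be locally finite. Regularity cannot be dropped, because the parameters of $X$ are themselves intersection numbers.
\begin{enumerate}
\item[(1)] In Theorem~\ref{thm:main} we prove that, with $L=K\cap w^{-1}Iw$ and $M=K\cap vJv^{-1}$,
$$
c_{u,v}^w(I,J,K)=\sum_{n}\,[L:L\cap nMn^{-1}]\,e_n.
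$$
Here $n$ runs through the $(L,M)$-reduced elements of $W_K$ \textit{of length at most $\ell(u)$}, the bracket is the $q$-analogue of an index, and $e_n$ is a finite sum over pointed pregalleries. The bound on $\ell(n)$ is sharp. We obtain an exact finiteness criterion in Corollary~\ref{cor:finite}. In particular, two infinite spheres can have a finite non-empty intersection.

\item[(2)] In Theorem~\ref{thm:algebra} we embed the Hecke algebra $\scH$ in an algebra $\tH$ containing an idempotent $\one_I$ for every $I\subseteq S$. It has a basis indexed by the sets $W_{I_1}\cdots W_{I_k}$. It depends on one new parameter $N(C)$ for each connected non-spherical $C\subseteq S$. This parameter stands for the number of chambers in a residue of type $C$, and can be \textit{any} unit. By Theorem~\ref{thm:constants}, the formula in (1) gives the structure constants of the double cosets in $\tH$.

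\item[(3)] In Theorem~\ref{thm:operators} we construct Hecke operators $T_w^{IJ}$ on $X$ for all $I$ and $J$. They agree with summation over spheres whenever the sum is finite, and the resulting algebra of operators on $X_I$ is isomorphic to $\one_I\tH\one_I$. Over a suitable ordered field, a structure constant equals the cardinality of the corresponding intersection if that is finite, and exceeds every integer otherwise. The same holds for products of any number of operators (Theorem~\ref{thm:chains}).

\item[(4)] For equal parameters $q$, the formula in (1) gives polynomials in $q-1$ with non-negative coefficients. For intersections of \textit{balls} one might expect non-negative coefficients in $q$. Theorem~\ref{thm:paving} disproves this, and shows that a fibre of a convolution morphism for the affine Grassmannian of $SL_{14}$ has no paving by affine spaces.
\end{enumerate}

The closest later work is that of Haines~\cite{Hai25}, who paved convolution fibres in partial affine flag varieties by products of affine lines and punctured affine lines. This is a geometric form of positivity in $q-1$, and it again concerns spherical cotypes. Whether affine spaces alone suffice was left open in \cite[Remark~2.5.4]{dCHL18} and \cite[Section~1]{Hai25}; see also \cite[Question~3.9]{Hai06}. Idempotents for infinite $W_I$ occur in the work of Davis, Dymara, Januszkiewicz and Okun~\cite{DDJO07}, but they require the Poincar\'e series of $W_I$ to converge, which it never does at the parameters of a building. The idea of replacing infinite cardinalities by a measure with free parameters comes from Harman and Snowden~\cite{HS22}. Words in subsets of $S$ were used as generalised distances in right-angled buildings by Baudisch, Martin-Pizarro and Ziegler~\cite{BMZ17}.

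Section~\ref{sec:1} fixes notation and Section~\ref{sec:2} proves (1). In Section~\ref{sec:3} we construct an integral on a class of functions on $W$ defined by the Bruhat order. This is the main tool for Section~\ref{sec:4}, which treats the algebras and operators. Section~\ref{sec:5} contains the applications to chains, commutativity and pavings.

\section{Background and notation}\label{sec:1}

\subsection{Coxeter groups and double cosets}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $\ell$ is its length function, and $\leq$ is the Bruhat order, with lower intervals $[1,w]$. For $I\subseteq S$ let $W_I=\langle I\rangle$. We call $I$ \textit{spherical} if $W_I$ is finite, and \textit{connected} if its Coxeter diagram is connected. Let $I_\infty$ be the union of the non-spherical components of $I$, and let $I^\perp$ be the set of $s\in S\setminus I$ commuting with all elements of $I$.

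The shortest elements of $W_Iw$ and $wW_J$ are written ${}^Iw$ and $w^J$, and the sets of all such elements are ${}^IW$ and $W^J$. Thus $R(I,J)={}^IW\cap W^J$ is the set of shortest double coset representatives. For $M\subseteq L$ put $W_L^M=W_L\cap W^M$. We use the following facts; see \cite{AB08,BB05} for general background.
\begin{enumerate}
\item[(C1)] Passing to the shortest element of a coset or double coset preserves $\leq$. Every product $[1,x][1,y]$ is an interval $[1,z]$, and $z=xy$ if $\ell(xy)=\ell(x)+\ell(y)$.
\item[(C2)] Let $w\in R(I,J)$, $L=I\cap wJw^{-1}$ and $L'=w^{-1}Lw$. Each element of $W_IwW_J$ is uniquely of the form $xwy$ with $x\in W_I^L$ and $y\in W_J$, and the lengths add \cite[Lemma~1.1]{APV17}. Hence $(xwy)^J=x^Lw$ and ${}^I(xwy)=w\,{}^{L'}\!y$ for all $x\in W_I$ and $y\in W_J$.
\item[(C3)] A proper standard subgroup of an infinite irreducible Coxeter group has infinite index \cite[Proposition~4.2]{Deo82}. Hence $W_L^M$ is finite if and only if $L_\infty\subseteq M$.
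\item[(C4)] If $C$ is connected and non-spherical, $y\in{}^CW$ and $y^{-1}Cy\subseteq S$, then $y\in W_{C^\perp}$ (see \cite[Proposition~5.5]{Deo82} or \cite[Section~3.1]{Kra09}).
\end{enumerate}

\subsection{Buildings and projections}

Let $X$ be a building of type $(W,S)$ with chamber set $\cC$. We write $\cC(A)$ for the set of chambers containing a simplex $A$, and $c_I$ for the cotype $I$ face of a chamber $c$. The empty simplex has cotype $S$. For $A\in X_I$ and $B\in X_J$, the set $\delta(\cC(A)\times\cC(B))$ is a double coset, and $\delta(A,B)\in R(I,J)$ is its shortest element. Put $\cC_w(c)=F(c,\emptyset,w)$.

We assume throughout that $X$ is \textit{regular}, meaning that the cardinal $q_s=|\cC_s(c)|$ is independent of $c$ for each $s\in S$. It may be infinite, in which case $q_s-1=q_s$. Conjugate generators have equal parameters, and $|\cC_w(c)|=q_w=q_{s_1}\cdots q_{s_k}$ for any reduced expression $w=s_1\cdots s_k$. For $M\subseteq L$ define the cardinal
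$$
[L:M]=\sum_{x\in W_L^M}q_x.
$$
Let $A\in X_I$, $B\in X_J$ and $D\in X_K$. We need three standard facts \cite[Chapters~4 and~5]{AB08}.
\begin{enumerate}
\item[(B1)] For $c\in\cC$ there is a unique $p=\proj_A(c)\in\cC(A)$ with $\delta(p,c)=\delta(A,c)$, and $\delta(a,c)=\delta(a,p)\delta(p,c)$ for all $a\in\cC(A)$. The map $\proj_A$ does not increase gallery distance.
\item[(B2)] If $\delta(A,B)=w$, then $\proj_A(\cC(B))=\{a\in\cC(A)\mid\delta(a,B)=w\}$. This is the set of chambers containing a simplex $\proj_A(B)$ of cotype $I\cap wJw^{-1}$.
\item[(B3)] $\delta(\cC(A)\times\cC(D))\subseteq W_I\,[1,\delta(A,B)]\,W_J\,[1,\delta(B,D)]\,W_K$.
\end{enumerate}

\subsection{Pointed pregalleries}

Following \cite{APV17}, a \textit{pointed pregallery} of type $\bv=(s_1,\ldots,s_k)$ is a sequence $\gamma=(w_0,\ldots,w_k)$ in $W$ in which each step is of one of three kinds:
\begin{itemize}
\item an \textit{ascent} $w_j=w_{j-1}s_j>w_{j-1}$, of weight $q_{s_j}$;
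\item a \textit{descent} $w_j=w_{j-1}s_j<w_{j-1}$, of weight $1$;
\item a \textit{stutter} $w_j=w_{j-1}>w_{j-1}s_j$, of weight $q_{s_j}-1$.
\end{itemize}
Let $q(\gamma)$ be the product of the weights, and let $\e(\gamma)=w_k$. We write $\cP(y,\bv)_U$ for the finite set of pointed pregalleries of type $\bv$ with $w_0=y$ and $\e(\gamma)\in U$. If $\bv$ is a reduced expression for $v$ and $\delta(a,c)=y$, then
\begin{align}\label{eq:chambers}
|\{d\in\cC_v(c)\mid\delta(a,d)\in U\}|=\sum_{\gamma\in\cP(y,\bv)_U}q(\gamma).
\end{align}
This is \cite[Theorem~3.6]{APV17}, and it remains true for infinite parameters. Indeed, $\cC_v(c)$ is in bijection with the galleries $(c_0,\ldots,c_k)$ of type $\bv$ starting at $c$. By (B1) applied to panels, the elements $w_j=\delta(a,c_j)$ form a pointed pregallery. Given $c_{j-1}$ and $w_j$, the number of choices for $c_j$ is the weight of the $j$th step.

\section{Intersection numbers for arbitrary cotypes}\label{sec:2}

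Let $I,J,K$ be any subsets of $S$, and let $u\in R(I,J)$, $v\in R(K,J)$ and $w\in R(I,K)$. Put
\begin{align}\label{eq:notation}
L=K\cap w^{-1}Iw,\qquad M=K\cap vJv^{-1},\qquad \Delta=W_IuW_J.
\end{align}
Fix a reduced expression $\bv$ for $v$. For each $n\in W_K\cap R(L,M)$ fix a reduced expression $\bn$, and define
$$
e_n=\sum_{\gamma\in\cP(w,\bn\bv)_\Delta}q(\gamma)=q_n\sum_{\gamma\in\cP(wn,\bv)_\Delta}q(\gamma).
$$
The two expressions agree because $\ell(wn)=\ell(w)+\ell(n)$, which forces the first $\ell(n)$ steps to be ascents.

\begin{lemma}\label{lem:bound}
If $n\in W_K\cap R(L,M)$ and $\cP(wn,\bv)_\Delta\neq\emptyset$, then $\ell(n)\leq\ell(u)$.
\end{lemma}

\begin{proof}
Let $\gamma=(w_0,\ldots,w_k)$ be a pointed pregallery of type $\bv$ starting at $wn$. We first recall why $wnv\leq\e(\gamma)$. Suppose that the last stutter is step $j$, and let $r=w_js_jw_j^{-1}$. The wall of $r$ separates $w_j$ from $1$. The gallery $(w_js_j,w_j,\ldots,w_k)$ has reduced type, so it crosses this wall only at its first step. Hence $rw_k<w_k$. Replacing $w_i$ by $rw_i$ for $i\geq j$ gives a pointed pregallery with one stutter fewer, and the inequality follows by induction.

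If $\e(\gamma)\in\Delta$, then (C1) shows that the shortest element $u_0$ of $W_IwnvW_J$ satisfies $u_0\leq u$. Consider the simplices $A=W_I$, $B=wW_K$ and $D=wnvW_J$ of the Coxeter complex. By (B2) we have $\proj_B(A)=wW_L$ and $\proj_B(D)=wnW_M$. These two simplices are at distance $\ell(n)$, while $A$ and $D$ are at distance $\ell(u_0)$. Thus $\ell(n)\leq\ell(u_0)\leq\ell(u)$ by (B1).
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a regular building, and let $A\in X_I$ and $B\in X_K$ satisfy $\delta(A,B)=w$. Then $F(A,J,u)\cap F(B,J,v)$ has cardinality
$$
c_{u,v}^w(I,J,K)=\sum_{\substack{n\in W_K\cap R(L,M)\\ \ell(n)\leq\ell(u)}}[L:L\cap nMn^{-1}]\,e_n.
$$
\end{thm}

\begin{proof}
Call the intersection $Y$, and choose $a\in\cC(A)$ and $b\in\cC(B)$ with $\delta(a,b)=w$. For $c\in\cC(B)$ put $Y(c)=F(A,J,u)\cap F(c,J,v)$. By (B2),
\begin{align}\label{eq:fibre}
Y(c)=\{D\in Y\mid\proj_B(D)=c_M\}.
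\end{align}
By (B1), the map $d\mapsto d_J$ is a bijection from $\cC_v(c)$ to $F(c,J,v)$. So (\ref{eq:chambers}) gives, for \textit{every} $a'\in\cC(A)$,
$$
|Y(c)|=\psi(\delta(a',c)),\qquad\text{where}\quad\psi(y)=\sum_{\gamma\in\cP(y,\bv)_\Delta}q(\gamma).
$$

Let $x=\delta(b,c)\in W_K$, so that $\delta(a,c)=wx$. As $a'$ varies, $\delta(a',c)$ runs through $W_Iwx$, which contains $wW_Lx$. Thus the function $x\mapsto\psi(wx)$ on $W_K$ is left $W_L$-invariant. It is also right $W_M$-invariant, since by (\ref{eq:fibre}) the set $Y(c)$ depends only on $c_M$.

Each cotype $M$ simplex containing $B$ lies in exactly one chamber $c$ with $\delta(b,c)\in W_K^M$. Hence $|Y|=\sum_{m\in W_K^M}q_m\psi(wm)$. By (C2), each such $m$ factors uniquely as $xn$ with $n\in W_K\cap R(L,M)$ and $x\in W_L^{L\cap nMn^{-1}}$, and $q_m=q_xq_n$. Therefore
$$
|Y|=\sum_n[L:L\cap nMn^{-1}]\,q_n\psi(wn).
$$
Finally $q_n\psi(wn)=e_n$, which vanishes for $\ell(n)>\ell(u)$ by Lemma~\ref{lem:bound}.
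\end{proof}

\begin{remark}\label{rem:sphere}
Take $K=S$. Then $v=w=1$, $L=I$ and $M=J$, and only $n=u$ contributes. So the bound on $\ell(n)$ cannot be lowered. We also obtain
$$
|F(A,J,u)|=[I:I\cap uJu^{-1}]\,q_u,
$$
which extends \cite[Theorem~2.1]{APV17} to all $I$.
\end{remark}

\begin{cor}\label{cor:finite}
Suppose that $X$ is locally finite.
\begin{enumerate}
\item[\rm(a)] $F(A,J,u)$ is finite if and only if $I_\infty\subseteq uJu^{-1}$.
\item[\rm(b)] $c_{u,v}^w(I,J,K)$ is finite if and only if $L_\infty\subseteq nMn^{-1}$ for each of the finitely many $n$ with $e_n\neq0$.
\item[\rm(c)] Let $W$ be irreducible and $J\neq S$, and fix $I$, $K$ and $w$. Then $c_{u,v}^w(I,J,K)$ is finite for all $u$ and $v$ if and only if $K\cap w^{-1}Iw$ is spherical.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b), and the sufficiency in (c), follow from Theorem~\ref{thm:main}, Remark~\ref{rem:sphere} and (C3). Suppose that $L$ has a non-spherical component $C$. Let $s_0,\ldots,s_k$ be a shortest path in the diagram from $C$ to $S\setminus J$, and let $g=s_1\cdots s_k$. The root of the reflection $g^{-1}s_0g$ involves the simple root of $s_k$, so $W_C\not\subseteq gW_Jg^{-1}$.

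Choose $v\in R(K,J)$ and $n\in W_K\cap R(L,M)$ with $g\in W_LnvW_J$. Since $W_L$ normalises $W_C$, the group $nvW_J(nv)^{-1}$ does not contain $W_C$. Hence $C\not\subseteq nMn^{-1}$. Let $u$ be the shortest element of $W_IwnvW_J$. The pregallery without stutters shows that $e_n\neq0$, and (b) applies.
\end{proof}

\begin{example}
Let $I=J=K=S\setminus\{s\}$ and $u=v=w=s$, so that we are counting the vertices at distance $1$ from each of two vertices at distance $1$. Then $L=M=s^\perp$, and $n$ is either $1$ or a generator $t$ with $m_{st}\geq3$. We have $e_1=q_s-1$. The only pointed pregallery of type $(t,s)$ starting at $s$ ends at $sts$, and this lies in $W_IsW_I$ precisely when $m_{st}=3$. So in every regular building
$$
c_{s,s}^s(I,I,I)=q_s-1+q_s^2\sum_{t\,:\,m_{st}=3}[s^\perp:s^\perp\cap t^\perp].
$$
For instance, let $X$ have type $E_{10}$ and finite parameter $q$, and let $s$ be the end of the long arm. Then $I$, $s^\perp$ and $s^\perp\cap t^\perp$ have types $\tilde E_8$, $E_8$ and $E_7$. Both spheres are infinite, and they meet in
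$$
q-1+q^2\,\frac{(q^{20}-1)(q^{24}-1)(q^{30}-1)}{(q-1)(q^6-1)(q^{10}-1)}
$$
vertices. In type $E_{11}$ the corresponding intersection is infinite.
\end{example}

\section{Integration on Coxeter groups}\label{sec:3}

Let $\Bbbk$ be a commutative ring. We write $\chi_U$ for the characteristic function of a set $U$, and $\chi_w$ for $\chi_{\{w\}}$. For functions on $W$, the pointwise product is $f\cdot g$, and $f^*(w)=f(w^{-1})$.

\subsection{Constructible functions}

A subset $\Omega\subseteq W$ is \textit{closed} if $[1,w]\subseteq\Omega$ for all $w\in\Omega$. An \textit{ideal} is a non-empty closed set which is directed, that is, which contains an upper bound for any two of its elements. An ideal covered by finitely many closed sets lies in one of them.

By Higman's lemma~\cite{Hig52} the subword order on words in $S$ is a well-quasi-order, and hence so is the Bruhat order (see \cite{Bjo84}). Thus the complement of a closed set has finitely many minimal elements, and there is no infinite strictly descending chain of closed sets. We may therefore argue by induction on closed sets.

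\begin{lemma}\label{lem:ideals}
\begin{enumerate}
\item[\rm(a)] The ideals of $W$ are the sets $W_{I_1}\cdots W_{I_k}$, and every closed set is a finite union of ideals.
\item[\rm(b)] If $W$ is infinite and irreducible, and $I_j\neq S$ for all $j$, then $W_{I_1}\cdots W_{I_k}\neq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These products are ideals by (C1). A set of words in a finite alphabet $S$ which is closed under taking subwords is a finite union of concatenations of sets of two kinds: the set of all words in some $I\subseteq S$, and the set consisting of one letter and the empty word. This is a theorem of Jullien; see \cite{ACBJ04}. Given a closed set $\Omega$, apply it to the words all of whose subwords represent elements of $\Omega$. It follows that $\Omega$ is a finite union of sets $W_{I_1}\cdots W_{I_k}$. If $\Omega$ is an ideal, it equals one of them.

(b) We claim that if $I\neq S$ then no proper closed set contains ${}^IW$. This suffices: if $W=W_I\Omega$ with $\Omega$ closed, then ${}^IW\subseteq\Omega$, so the factors could be removed one at a time.

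To prove the claim we use the numbers game \cite[Section~4.3]{BB05}. In the geometric representation, let $\omega$ be the linear form with $\omega(\alpha_s)=0$ for $s\in I$ and $\omega(\alpha_s)=1$ otherwise. For $z\in{}^IW$ we have $\omega(z\alpha_s)>0$ if and only if $z<zs\in{}^IW$. Start with $z=1$ and run through $S$ cyclically. Whenever $\omega(z\alpha_s)>0$, \textit{play} $s$, that is, replace $z$ by $zs$.

Suppose that play stops at $z$. Then for each $s$, either $zs<z$ or $zs=tz$ with $t\in I$. So $W_I[1,z]$ is stable under right multiplication by $S$, and equals $W$. This contradicts (C3). Thus some generator is played infinitely often.

Now suppose that $t$ is played infinitely often, that $m_{st}\geq3$, and that $s$ is never played after we reach $z_0$. From then on $z=z_0y$ with $y\in W_{S\setminus\{s\}}$. Playing $r$ increases $\omega(z\alpha_s)$ by $2\cos(\pi/m_{rs})\,\omega(z\alpha_r)$, which is non-negative, and positive for $r=t$. Since $s$ is not played, $\omega(z\alpha_s)$ takes infinitely many negative values. So $z_0$ sends infinitely many positive roots $y\alpha_s$ to negative roots, which is impossible.

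By connectedness every generator is played infinitely often. Every word in $S$ is therefore a subword of the reduced word played up to some time, which proves the claim.
\end{proof}

Call $f:W\to\Bbbk$ \textit{constructible} if there is a finite set $Z\subseteq W$ such that $f(w)$ depends only on $\{z\in Z\mid z\leq w\}$. Equivalently, $f$ is a linear combination of characteristic functions of closed sets. Constructibility is preserved by pointwise operations and by pulling back along order-preserving maps.

For $\Omega$ closed, let $\cF(\Omega)$ be the module of constructible functions supported in $\Omega$. By inclusion--exclusion and induction, $\chi_\Omega$ is an integer combination of the $\chi_\Theta$ with $\Theta\subseteq\Omega$ an ideal. These $\chi_\Theta$ form a basis of $\cF(\Omega)$: they are independent because a maximal member of a finite family of ideals is not covered by the others. The ideals of a direct product are the products of ideals, so
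\begin{align}\label{eq:tensor}
\cF(W_1\times W_2)=\cF(W_1)\otimes\cF(W_2).
\end{align}

\subsection{The integral}

A \textit{parameter system} consists of elements $\sq_s\in\Bbbk$ for $s\in S$, equal on conjugate generators, together with an element $N(C)\in\Bbbk$ for each connected non-spherical $C\subseteq S$. Define $\sq_w$ and $\sq(\gamma)$ as before, with $\sq_s$ in place of $q_s$. For spherical $I$ put $N(I)=\sum_{w\in W_I}\sq_w$. For general $I$ let $N(I)$ be the product of the values of $N$ on the components of $I$. We require that \textit{every $N(I)$ is a unit}, and nothing more.

Given a linear form $\nu$ on $\cF(W_I)$, write $\nu(f)=\int_{W_I}f(x)\,dx$ and $\nu(U)=\nu(\chi_U)$. Define averaging operators on $\cF(W)$ by
$$
(E_If)(w)=\frac1{N(I)}\int_{W_I}f(x\,{}^Iw)\,dx,\qquad (E'_If)(w)=\frac1{N(I)}\int_{W_I}f(w^Ix)\,dx.
$$
The maps $(x,w)\mapsto x\,{}^Iw$ and $(x,w)\mapsto w^Ix$ preserve order by (C1). So $E_If$ and $E_I'f$ are defined and constructible, by (\ref{eq:tensor}).

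An \textit{integral} on $W$ is a linear form $\nu$ on $\cF(W)$ such that
$$
\nu(W_I)=N(I)\quad\text{and}\quad\nu\circ E_I=\nu\qquad\text{for all $I\subseteq S$},
$$
where $E_I$ is defined by the restriction of $\nu$ to $\cF(W_I)$. This restriction is an integral on $W_I$. We call $\nu$ \textit{symmetric} if $\nu(f^*)=\nu(f)$ for all $f$. In that case $E_I'f=(E_If^*)^*$, and so $\nu\circ E_I'=\nu$.

The next lemma says that every ideal is obtained from a smaller one by a construction whose generic fibre is a standard subgroup.

\begin{lemma}\label{lem:fibre}
Let $\Omega\neq\{1\}$ be an ideal. There are subsets $J\subseteq I\subseteq S$ and closed sets $\Omega',\Omega''\subsetneq\Omega$ such that $\Omega=W_I\Omega'$ and
$$
\{x\in W_I\mid x\,{}^Iw\in\Omega'\}=W_J\qquad\text{for all $w\in\Omega\setminus\Omega''$}.
$$
\end{lemma}

\begin{proof}
A shortest expression for $\Omega$ as in Lemma~\ref{lem:ideals}(a) gives $\Omega=W_I\Omega_1$ with $\Omega_1\subsetneq\Omega$ closed. The set $Z=\{{}^Iw\mid w\in\Omega\}$ is directed and lies in $\Omega_1$. Let $\Omega'=\bigcup_{z\in Z}[1,z]$. Then $\Omega'\subseteq\Omega_1$ and $\Omega=W_I\Omega'$.

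For $z\in Z$, the set $\Theta_z=\{x\in W_I\mid xz\in\Omega'\}$ is closed, and it decreases as $z$ increases. Choose $z_0$ with $\Theta_{z_0}$ minimal. Then $\Theta_z=\Theta_{z_0}$ for $z\geq z_0$, and by directedness $\Theta_{z_0}\subseteq\Theta_z$ for all $z\in Z$.

Let $J=S\cap\Theta_{z_0}$, so that $\Theta_{z_0}\subseteq W_J$. If $s\in J$ and $y\leq z\in Z$, then $sy\leq sz\in\Omega'$. Hence $W_J\Omega'=\Omega'$, and so $\Theta_{z_0}=W_J$. Take $\Omega''=\{w\in\Omega\mid w\not\geq z_0\}$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\Omega$ be closed.
\begin{enumerate}
\item[\rm(a)] If an integral is given on each $W_I\subseteq\Omega$, then $\cF(\Omega)$ is spanned by the functions $E_{I_1}\cdots E_{I_k}\chi_1$ with $W_{I_1}\cdots W_{I_k}\subseteq\Omega$.
\item[\rm(b)] There is at most one integral $\nu$ on $W$, and $\nu(\Omega)$ lies in the subring generated by the $N(I)^{\pm1}$ with $W_I\subseteq\Omega$.
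\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\Omega$, it suffices to treat the function $\chi_\Omega$ for an ideal $\Omega\neq\{1\}$. In the notation of Lemma~\ref{lem:fibre},
$$
\chi_\Omega=\frac{N(I)}{N(J)}E_I\chi_{\Omega'}+g\qquad\text{with $g\in\cF(\Omega'')$}.
$$
Part (a) follows by applying the induction hypothesis to $\Omega'$ and $\Omega''$.

For (b), we get $\nu(\Omega)=N(I)N(J)^{-1}\nu(\Omega')+\nu(g)$. Each value of $g$ on $\Omega''$ has the form $1-N(J)^{-1}\nu(\Theta)$ with $\Theta\subseteq\Omega'$ closed. The characteristic function of each level set of $g$ in $\Omega''$ is an integer combination of those of closed subsets of $\Omega''$. So by induction $\nu(\Omega)$ is uniquely determined and lies in the stated ring.
\end{proof}

\begin{lemma}\label{lem:commute}
If $W_I$ and $W_J$ have symmetric integrals, then $E_IE_J'=E_J'E_I$ on $\cF(W)$.
\end{lemma}

\begin{proof}
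Let $w\in R(I,J)$, and let $L$ and $L'$ be as in (C2). Conjugation by $w$ identifies $(W_{L'},L')$ with $(W_L,L)$. By (C4) it preserves the parameter systems, so by Lemma~\ref{lem:span}(b) it preserves the integrals. For $g\in W_IwW_J$, (C2) gives
\begin{align}\label{eq:double}
N(I)N(J)(E_IE_J'f)(g)=\int_{W_I}\int_{W_J}f(x^Lwy)\,dy\,dx.
\end{align}
Apply $\nu\circ E_{L'}=\nu$ to the inner integral, and then conjugate $W_{L'}$ to $W_L$. The right side becomes
$$
\frac1{N(L)}\int_{W_I}\int_{W_J}\int_{W_L}f(x^L\,z\,w\,{}^{L'}\!y)\,dz\,dy\,dx.
$$
Similarly, $N(I)N(J)(E_J'E_If)(g)=\int_{W_J}\int_{W_I}f(xw\,{}^{L'}\!y)\,dx\,dy$. Applying $\nu\circ E_L'=\nu$ on $W_I$ turns this into the same triple integral, with the two outer integrations interchanged.

Lengths add in the product $x^Lzw\,{}^{L'}\!y$, so this product is an order-preserving function of $(x,y,z)$. The integrand is therefore constructible on $W_I\times W_J\times W_L$. By (\ref{eq:tensor}) the order of integration is immaterial.
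\end{proof}

\begin{thm}\label{thm:integral}
For every parameter system there is a unique integral on $W$, and it is symmetric.
\end{thm}

\begin{proof}
Uniqueness is Lemma~\ref{lem:span}(b). We construct a symmetric integral by induction on $|S|$. If $W$ is finite, take $\nu(f)=\sum_wf(w)\sq_w$. If $W$ is reducible, take the tensor product of the integrals of the factors. So let $W$ be infinite and irreducible. By induction, $E_I$ and $E_I'$ are defined for all $I\neq S$. A \textit{monomial} will mean a product of such operators $E_I$.

Let $\cF_0$ consist of the constructible functions supported in a proper closed set. As $W$ is an ideal, $\cF(W)=\cF_0\oplus\Bbbk\chi_W$. The function $E_{I_1}\cdots E_{I_k}\chi_1$ is supported in $W_{I_1}\cdots W_{I_k}$. By Lemmas~\ref{lem:ideals}(b) and~\ref{lem:span}(a), $\cF_0$ is therefore the span of the functions $m\chi_1$ with $m$ a monomial. We wish to define
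$$
\nu\Big(\sum_ir_im_i\chi_1\Big)=\sum_ir_i\quad(r_i\in\Bbbk),\qquad\nu(\chi_W)=N(S).
$$

To see that this is well defined, suppose that $E=\sum_ir_im_i$ kills $\chi_1$. By symmetry, $\cF_0$ is also generated from $\chi_1$ by the operators $E_J'$ with $J\neq S$. These commute with $E$ by Lemma~\ref{lem:commute}, so $E$ kills $\cF_0$. Now $(E_{I_1}\cdots E_{I_k}f)(1)$ depends only on the restriction of $f$ to $W_{I_k}\cdots W_{I_1}$. Let $\Omega$ be the union of these sets over the monomials $m_i$. It is a proper closed set by Lemma~\ref{lem:ideals}. Since each $E_I$ fixes $\chi_W$, we obtain
$$
\sum_ir_i=(E\chi_W)(1)=(E\chi_\Omega)(1)=0,
$$
as required.

For $I\neq S$, both $\nu$ and the given integral on $W_I$ take the value $1$ on the spanning set of $\cF(W_I)$ from Lemma~\ref{lem:span}(a). So $\nu$ extends that integral, and $\nu\circ E_I=\nu$ holds by construction. It also holds for $I=S$, because $E_Sf=N(S)^{-1}\nu(f)\chi_W$. Finally, $E_I\chi_1=E_I'\chi_1$, so Lemma~\ref{lem:commute} gives
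$$
(E_{I_1}\cdots E_{I_k}\chi_1)^*=E'_{I_1}\cdots E'_{I_k}\chi_1=E_{I_k}\cdots E_{I_1}\chi_1.
$$
Hence $\nu$ is symmetric.
\end{proof}

\begin{prop}\label{prop:positive}
Let $\Bbbk$ be an ordered field, with $\sq_s>0$ for all $s$. Suppose that, for each connected non-spherical $C$, the element $N(C)$ exceeds every element of the subfield generated by the $N(I)$ with $I\subsetneq C$. Then $\nu(f)>0$ for every constructible $f\geq0$ with $f\neq0$.
\end{prop}

\begin{proof}
We use induction on a closed set $\Omega$ containing the support of $f$. If $\Omega=\Omega_1\cup\Omega_2$ with both $\Omega_i$ closed and proper, write $f=f\cdot\chi_{\Omega_1}+f\cdot\chi_{\Omega\setminus\Omega_1}$. So assume that $\Omega$ is an ideal. If it is a finite standard subgroup, then $\nu(f)=\sum_wf(w)\sq_w>0$.

Suppose that $\Omega=W_C$ with $C$ connected and non-spherical. Then $f$ takes a constant value $r\geq0$ on $\Omega\setminus\Theta$ for some closed $\Theta\subsetneq\Omega$, and
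$$
\nu(f)=r\,(N(C)-\nu(\Theta))+\nu(f\cdot\chi_\Theta).
$$
By Lemma~\ref{lem:span}(b) and induction, both terms are non-negative and at least one is positive.

In all remaining cases, Lemma~\ref{lem:ideals}(a) gives $\Omega=W_I\Omega_1$ with $W_I$ and $\Omega_1$ both proper closed subsets of $\Omega$. By the result for $W_I$, the function $h=E_I\chi_{\Omega_1}$ is positive on $\Omega$, and $E_If$ is non-negative and non-zero. Let $g$ equal $(E_If)/h$ on $\Omega_1$ and $0$ elsewhere. Then $g\geq0$ is constructible. Since $h$ and $E_If$ are left $W_I$-invariant, $E_Ig=E_If$. Hence $g\neq0$, and $\nu(f)=\nu(g)>0$ by the result for $\Omega_1$.
\end{proof}

\section{Hecke algebras and Hecke operators for arbitrary cotypes}\label{sec:4}

\subsection{The algebra of constructible functions}

Fix a parameter system, and put
$$
T_w=\chi_w,\qquad\one_I=E_I\chi_1=\frac{1}{N(I)}\chi_{W_I},\qquad\langle f,g\rangle=\nu(f\cdot g).
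$$

\begin{thm}\label{thm:algebra}
There is a unique associative $\Bbbk$-algebra structure on $\cF(W)$ such that $\one_If=E_If$ for all $I\subseteq S$. The resulting algebra $\tH$ has unit $T_1$ and is generated by the idempotents $\one_I$. Moreover:
\begin{enumerate}
\item[\rm(a)] $f\one_J=E_J'f$. Thus $\one_I\tH\one_J$ consists of the constructible functions which are constant on each double coset $W_IwW_J$.
\item[\rm(b)] $\nu(fh)=\nu(f)\nu(h)$, $(fh)^*=h^*f^*$ and $\langle fh,g\rangle=\langle f,gh^*\rangle$.
\item[\rm(c)] The $T_w$ span a subalgebra, which is the Hecke algebra $\scH$ with parameters $(\sq_s)$ in its standard basis, and $\nu(T_w)=\sq_w$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\scE$ be the algebra of operators generated by all the $E_I$. The map $\scE\to\cF(W)$, $E\mapsto E\chi_1$, is surjective by Lemma~\ref{lem:span}(a). It is injective because $\scE$ commutes with the $E_J'$, which also generate $\cF(W)$ from $\chi_1$. Transporting the product of $\scE$ gives the required structure, and no other choice is possible.

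If $f=E\chi_1$, then $f\one_J=EE_J\chi_1=EE_J'\chi_1=E_J'f$. This proves (a). For (b) it suffices to take $h=\one_J$. The first two identities are then $\nu\circ E_J'=\nu$ and $(E_J'f)^*=E_Jf^*$. The third holds because
$$
\langle E_J'f,g\rangle=\nu\big(E_J'(E_J'f\cdot g)\big)=\langle E_J'f,E_J'g\rangle
$$
is symmetric in $f$ and $g$. Finally $T_s=(1+\sq_s)\one_{\{s\}}-T_1$, which gives
\begin{align}\label{eq:Ts}
(fT_s)(y)=\begin{cases}\sq_sf(ys)&\text{if $ys>y$},\\ f(ys)+(\sq_s-1)f(y)&\text{if $ys<y$},\end{cases}
\end{align}
and similarly on the left. For $f=T_w$ these are the defining relations of $\scH$. Since $\nu(T_s)=\sq_s$, part (c) follows.
\end{proof}

For $w\in R(I,J)$ let $P_w^{IJ}=N(J)^{-1}\chi_{W_IwW_J}$. For spherical $I$ and $J$ this is the element used in \cite[Section~4]{APV17}. Every element of $\one_I\tH\one_J$ is a pointwise sum $\sum_wr_wP_w^{IJ}$, possibly with infinitely many terms. Taking $f=T_w$ in (\ref{eq:double}), and then applying $\nu$, we find that
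\begin{align}\label{eq:P}
P_w^{IJ}=\frac{N(I)}{N(I\cap wJw^{-1})}\one_IT_w\one_J,\qquad\nu(W_IwW_J)=\frac{N(I)N(J)}{N(I\cap wJw^{-1})}\,\sq_w.
\end{align}

\begin{thm}\label{thm:constants}
For all $I,J,K\subseteq S$, $u\in R(I,J)$ and $v\in R(K,J)$,
$$
P_u^{IJ}P_{v^{-1}}^{JK}=\sum_{w\in R(I,K)}\mathsf{c}_{u,v}^w(I,J,K)\,P_w^{IK},
$$
where, in the notation of (\ref{eq:notation}),
$$
\mathsf{c}_{u,v}^w(I,J,K)=\sum_{\substack{n\in W_K\cap R(L,M)\\ \ell(n)\leq\ell(u)}}\frac{N(L)}{N(L\cap nMn^{-1})}\sum_{\gamma\in\cP(w,\bn\bv)_\Delta}\sq(\gamma).
$$
\end{thm}

\begin{proof}
Let $\psi=\chi_\Delta T_{v^{-1}}$. Iterating (\ref{eq:Ts}) gives $\psi(y)=\sum_{\gamma\in\cP(y,\bv)_\Delta}\sq(\gamma)$. By (C4) we have $N(J\cap v^{-1}Kv)=N(M)$. So by (\ref{eq:P}) the product in question is $N(M)^{-1}\psi\one_K$, and the coefficient of $P_w^{IK}$ in it is
$$
\frac1{N(M)}\int_{W_K}\psi(wx)\,dx.
$$
Since $\one_I\psi=\psi$, the integrand is left $W_L$-invariant. If $s\in M$, then $t=v^{-1}sv\in J$ and $T_{v^{-1}}\one_{\{s\}}=\one_{\{t\}}T_{v^{-1}}$. Thus $\psi\one_{\{s\}}=\psi$, and the integrand is right $W_M$-invariant.

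By Lemma~\ref{lem:bound}, the integrand is therefore the finite sum $\sum_n\psi(wn)\chi_{W_LnW_M}$, taken over the $n$ in the statement. Integrating with the second formula in (\ref{eq:P}) gives the result.
\end{proof}

\subsection{Hecke operators}

We return to the regular building $X$. Let $\Bbbk$ be a field of characteristic $0$. A parameter system is \textit{adapted} to $X$ if $\sq_s=q_s$ whenever $q_s$ is finite, and $\sq_s\neq0$ otherwise. Adapted systems exist over $\mathbb{C}$: give the remaining parameters any positive real values.

For $h\in\tH$ and $c\in\cC$, define $h_c:\cC\to\Bbbk$ by $h_c(d)=h(\delta(d,c))$. Let $\cF(X)$ be the span of all the $h_c$. Let $\cF(X_J)$ be the subspace of functions which are constant on $\cC(B)$ for each $B\in X_J$, regarded as functions on $X_J$. It contains all finitely supported functions on $X_J$, since $\chi_B=N(J)(\one_J)_b$ for $b\in\cC(B)$.

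We first let $\scH$ act. By (B1), each $f\in\cF(X)$ is equal to a constant $r$ on all but finitely many chambers of $\cC_s(a)$. Put
\begin{align}\label{eq:panel}
(T_sf)(a)=\sq_sr+\sum_{d\in\cC_s(a)}(f(d)-r).
\end{align}
If $q_s$ is infinite then $r$ is unique. If $q_s$ is finite then (\ref{eq:panel}) is the ordinary sum of $f$ over $\cC_s(a)$, whatever $r$ is chosen. The left-handed form of (\ref{eq:Ts}) shows that $T_s(h_c)=(T_sh)_c$, so these operators define an action of $\scH$ on $\cF(X)$.

For $a\in\cC$ define $f^a:W\to\Bbbk$ by
$$
f^a(x)=\sq_x^{-1}(T_xf)(a).
$$
By induction on $\ell(x)$, this value depends only on the restriction of $f$ to $\cC_x(a)$. In the locally finite case it is the mean of that restriction. If $f=h_c$ and $y=\delta(a,c)$, then Theorem~\ref{thm:algebra} gives
$$
f^a(x)=\sq_x^{-1}\sq_y^{-1}\langle T_xh,T_y\rangle=\sq_x^{-1}\sq_y^{-1}\langle T_x,T_yh^*\rangle=\sq_y^{-1}(T_yh^*)(x).
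$$
Hence $f^a$ is constructible for all $f\in\cF(X)$, and for $g\in\tH$ we may define
$$
(gf)(a)=\langle g,f^a\rangle.
$$
For $f=h_c$ the right side is $\sq_y^{-1}\langle g,T_yh^*\rangle=\sq_y^{-1}\langle gh,T_y\rangle=(gh)(y)$. In other words,
\begin{align}\label{eq:action}
g(h_c)=(gh)_c.
\end{align}
So $\tH$ acts on $\cF(X)$, and $\one_I\tH\one_J$ maps $\cF(X_J)$ into $\cF(X_I)$.

The \textit{Hecke operator} $T_w^{IJ}:\cF(X_J)\to\cF(X_I)$ is defined as the action of $P_w^{IJ}$. Let $\scA(I,J)$ be the span of all composites of Hecke operators leading from $\cF(X_J)$ to $\cF(X_I)$, through any intermediate cotypes.

\begin{thm}\label{thm:operators}
Let $X$ be a regular building with an adapted parameter system, and let $I,J\subseteq S$.
\begin{enumerate}
\item[\rm(a)] If $A\in X_I$, and $f\in\cF(X_J)$ is non-zero at only finitely many elements of $F(A,J,w)$, then
$$
(T_w^{IJ}f)(A)=\sum_{B\in F(A,J,w)}f(B).
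$$
\item[\rm(b)] There are linear isomorphisms $\one_I\tH\one_J\to\scA(I,J)$ which send $P_w^{IJ}$ to $T_w^{IJ}$ and products to composites. In particular $\scA(I,I)\cong\one_I\tH\one_I$ as algebras, and the Hecke operators have the structure constants of Theorem~\ref{thm:constants}.
\end{enumerate}
\end{thm}

\begin{proof}
For $g\in\one_I\tH\one_J$ and $B\in X_J$, equation (\ref{eq:action}) gives
\begin{align}\label{eq:kernel}
(g\chi_B)(A)=N(J)\,g(\delta(A,B)).
\end{align}
This proves (a) for finitely supported $f$. The general case follows, because for $a\in\cC(A)$ the value $\langle P_w^{IJ},f^a\rangle$ depends only on the restriction of $f$ to $F(A,J,w)$.

By (\ref{eq:kernel}), an element of $\one_I\tH\one_J$ is determined by its action on $\cF(X_J)$. The space $\one_I\tH\one_J$ is spanned by the products $\one_I\one_{I_1}\cdots\one_{I_k}\one_J$, and by (\ref{eq:P}) such a product is a scalar multiple of $P_1^{II_1}\cdots P_1^{I_kJ}$. So its image under the action is exactly $\scA(I,J)$, proving (b).
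\end{proof}

For $X$ locally finite, restricting to spherical cotypes and finitely supported functions recovers \cite[Theorem~4.9]{APV17}.

\section{Applications}\label{sec:5}

\subsection{Chains of simplices and positivity}

The \textit{generic} parameter system adapted to $X$ is defined over a field of rational functions over $\mathbb{Q}$. The indeterminates are the $\sq_s$ with $q_s$ infinite, one for each conjugacy class, followed by the $N(C)$ in order of increasing $|C|$. We order the field so that each indeterminate exceeds every element of the subfield generated by its predecessors. Proposition~\ref{prop:positive} then applies.

Fix $I_0,\ldots,I_k\subseteq S$ and $u_j\in R(I_{j-1},I_j)$. For $A\in X_{I_0}$ and $B\in X_{I_k}$, let $Y(A,B)$ be the set of sequences $A=A_0,A_1,\ldots,A_k=B$ with $A_j\in X_{I_j}$ and $\delta(A_{j-1},A_j)=u_j$. For $k=2$ this is an intersection of two spheres. With generic parameters, write
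$$
P_{u_1}^{I_0I_1}\cdots P_{u_k}^{I_{k-1}I_k}=\sum_w\mathsf{c}(w)P_w^{I_0I_k}.
$$

\begin{thm}\label{thm:chains}
Let $w=\delta(A,B)$. If $Y(A,B)$ is finite then $\mathsf{c}(w)=|Y(A,B)|$, and otherwise $\mathsf{c}(w)$ exceeds every integer. In particular $\mathsf{c}(w)\geq0$, with equality only if $Y(A,B)$ is empty.

Moreover, there is a finite set $Z\subseteq W$ such that $|Y(A,B)|$, viewed in $\mathbb{N}\cup\{\infty\}$, depends only on $\{z\in Z\mid z\leq\delta(A,B)\}$. Thus the finite sets among the $Y(A,B)$ have bounded size.
\end{thm}

\begin{proof}
By (\ref{eq:panel}), if $f\geq0$ then $T_sf\geq0$, and hence $f^a\geq0$. So by Proposition~\ref{prop:positive} the Hecke operators preserve non-negativity.

We use induction on $k$, the case $k=1$ being trivial. Let $T=T_{u_1}^{I_0I_1}$, and let $f$ be the result of applying the other $k-1$ operators to $\chi_B$. By (\ref{eq:kernel}), $\mathsf{c}(w)=(Tf)(A)$.

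If $Y(A,B)$ is finite, then by induction $f(A_1)$ is the number of its members passing through $A_1$, for each $A_1\in F(A,I_1,u_1)$. Theorem~\ref{thm:operators}(a) gives $\mathsf{c}(w)=|Y(A,B)|$.

In general, let $Y'\subseteq Y(A,B)$ be finite, and let $f'(A_1)$ be the number of members of $Y'$ with second term $A_1$. By induction $f\geq f'$, so $\mathsf{c}(w)\geq(Tf')(A)=|Y'|$. The last assertions hold because $\mathsf{c}$ is the restriction of a constructible function.
\end{proof}

\subsection{Noncommutativity}

For irreducible $W$, the spherical $I$ with commutative parabolic Hecke algebra are listed in \cite{APV13}. We show that the non-spherical cotypes contribute no further example, apart from the trivial case $I=S$.

\begin{thm}
Let $W$ be irreducible, and let $I\neq S$ be non-spherical. There are $u,v,w\in R(I,I)$ such that $c_{u,v^{-1}}^w(I,I,I)\neq0$ and $c_{v,u^{-1}}^w(I,I,I)=0$. In particular $T_u^{II}$ and $T_v^{II}$ do not commute for generic parameters.
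\end{thm}

\begin{proof}
Let $C$ be a non-spherical component of $I$. Each interval $[1,y]$ is a product of standard subgroups of rank at most $1$, and $|C|\geq2$. So by Lemma~\ref{lem:ideals}(b) there are $u,v\in R(I,I)$ with
$$
u\notin W_{C^\perp}\qquad\text{and}\qquad v\notin W_IW_{C^\perp}W_I[1,u]W_I.
$$
By (C4), neither $M_1=I\cap u^{-1}Iu$ nor $M_2=I\cap vIv^{-1}$ contains $C$. A product $W_{I_1}\cdots W_{I_k}$ meets $W_C$ in $W_{I_1\cap C}\cdots W_{I_k\cap C}$, by the deletion condition. So Lemma~\ref{lem:ideals}, applied to $W_C$, gives an element $x\in W_C$ lying in none of the finitely many closed sets
\begin{align}\label{eq:avoid}
W_{M_1}[1,y_1]W_M[1,y_2]W_{M_2},\qquad C\not\subseteq M,\quad\ell(y_1)\leq\ell(v),\quad\ell(y_2)\leq\ell(u).
\end{align}
Choose chambers with $\delta(a,d_1)=u$, $\delta(d_1,d_2)=x$ and $\delta(d_2,b)=v$. Put $A=a_I$, $D=(d_1)_I$, $B=b_I$ and $w=\delta(A,B)$. The simplex $D$ shows that $c_{u,v^{-1}}^w(I,I,I)\neq0$.

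Suppose that some $D'\in X_I$ satisfies $\delta(A,D')=v$ and $\delta(D',B)=u$. Let $y=\delta(D,D')$ and $M=I\cap yIy^{-1}$. By (B2), the projections of $A$, $D'$ and $B$ onto $D$ have cotypes $M_1$, $M$ and $M_2$. The first is a face of $d_1$ and the last is a face of $d_2$. By (B1), their consecutive distances are at most $\ell(v)$ and $\ell(u)$. Comparing (B3) with (\ref{eq:avoid}) forces $C\subseteq M$. Then $y\in W_{C^\perp}$ by (C4), and (B3) applied to $D,D',B$ contradicts the choice of $v$. The last statement follows from Theorem~\ref{thm:chains}.
\end{proof}

\subsection{Intersections of balls and pavings of convolution fibres}

A \textit{ball} is a union $\bigcup_{u'\leq u}F(A,J,u')$. In the building of a split group, balls correspond to Schubert varieties, and intersections of two balls correspond to fibres of convolution morphisms. If such a fibre is paved by affine spaces, its number of points over $\mathbb{F}_q$ is a polynomial in $q$ with non-negative coefficients. We show that this strengthening of the positivity in Theorem~\ref{thm:main} is false. Write $\mathrm{Gr}_{\leq\lambda}$ for the Schubert variety in the affine Grassmannian attached to a dominant coweight $\lambda$. Fibres carry their reduced structure.

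\begin{thm}\label{thm:paving}
\begin{enumerate}
\item[\rm(a)] The building of type $A_{13}$ over $\mathbb{F}_q$ contains two balls of vertices, with radii and relative position independent of $q$, whose intersection has cardinality
$$
\binom73_{\!q}^{2}\,(1-q-q^2-q^3+q^4+q^5+q^6+q^7)=1+q+2q^2+2q^3+2q^4-2q^5+\cdots.
$$
\item[\rm(b)] Let $G=SL_{14}$ over any field $k$, and let $\lambda=(1^4,0^6,(-1)^4)$. The convolution morphism $\mathrm{Gr}_{\leq\lambda}\,\tilde\times\,\mathrm{Gr}_{\leq\lambda}\to\mathrm{Gr}_{\leq2\lambda}$ has a fibre which is not paved by affine spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Write a $14$-dimensional space as $A\oplus B$ with $\dim A=\dim B=7$. Let $Y$ be the variety of $7$-dimensional subspaces $V$ with
$$
\dim(V\cap A)\geq3\qquad\text{and}\qquad\dim(V\cap B)\geq3.
$$

(a) The set $Y(\mathbb{F}_q)$ is the intersection of a ball centred at $A$ and a ball centred at $B$. The possible pairs of dimensions are $(4,3)$, $(3,4)$ and $(3,3)$. Put $g=\binom73_q$. In each of the first two cases $V=(V\cap A)\oplus(V\cap B)$, giving $g^2$ subspaces. In the third case there are $g^2$ choices for $V\cap A$ and $V\cap B$. Then $V$ corresponds to a line in $A/(V\cap A)\oplus B/(V\cap B)$ lying in neither summand. Hence
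$$
|Y(\mathbb{F}_q)|=g^2\Big(2+\frac{(q^4-1)^2}{q-1}\Big),
$$
which is the stated product. We have
$$
g=1+q+2q^2+3q^3+4q^4+4q^5+\cdots,\qquad g^2=1+2q+5q^2+10q^3+18q^4+28q^5+\cdots.
$$
So the coefficient of $q^5$ in $|Y(\mathbb{F}_q)|$ is $28-18-10-5+2+1=-2$.

(b) Let $\cO=k[[t]]$. Two lattices $\Lambda,\Lambda'$ of the same volume have relative position at most $\lambda$ if and only if
$$
t\Lambda'\subseteq\Lambda\subseteq t^{-1}\Lambda'\qquad\text{and}\qquad\dim\Lambda'/(\Lambda\cap\Lambda')\leq4.
$$
This relation is symmetric. Let $\Lambda_0=\cO^7\oplus\cO^7$ be the base point, and let $\Lambda_1=t\cO^7\oplus t^{-1}\cO^7$. The fibre over $\Lambda_1$ consists of the lattices $\Lambda$ related in this way to both $\Lambda_0$ and $\Lambda_1$.

Since $t(\Lambda_0+\Lambda_1)=\Lambda_0\cap\Lambda_1$, the inclusions say precisely that $\Lambda_0\cap\Lambda_1\subseteq\Lambda\subseteq\Lambda_0+\Lambda_1$. The quotient $(\Lambda_0+\Lambda_1)/(\Lambda_0\cap\Lambda_1)$ is a $14$-dimensional space killed by $t$, in which $\Lambda_0$ and $\Lambda_1$ give complementary $7$-dimensional subspaces $A$ and $B$. The volume condition says that the image $V$ of $\Lambda$ has dimension $7$. The two remaining conditions say that $V\in Y$. So the fibre is $Y$.

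A paving of $Y$ by affine spaces over $k$ would spread out over a finitely generated subring of $k$, and so specialise to a paving over some finite field. Then $|Y(\mathbb{F}_q)|$ would agree with a polynomial with non-negative coefficients for infinitely many $q$. This contradicts (a).
\end{proof}

\end{document}
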